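\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Amp}{Amp}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the Kobayashi-Hitchin correspondence\\ for nef and big classes}
\author{Claude}
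\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jinnouchi's theorem that a holomorphic vector bundle is slope polystable for a nef and big class exactly when it carries an adapted Hermitian-Yang-Mills metric. One formula for the Laplacian of $\log\det(1+H)$, where $H$ is the ratio of two hermitian metrics, produces the destabilizing subsheaf, the gradient estimate and the uniqueness. The behavior near the non-K\"ahler locus is controlled by the maximum principle and by integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}
On a compact K\"ahler manifold, the bundles that carry a Hermitian-Yang-Mills (HYM) metric are the slope polystable ones. Necessity is due to Kobayashi and L\"ubke (see \cite{Kob87}), and sufficiency to Donaldson \cite{Don85} and Uhlenbeck-Yau \cite{UY86}. Bando-Siu \cite{BS94} extended the result to reflexive sheaves. Chen \cite{Chen25} and Cao-Graf-Naumann-P\u{a}un-Peternell-Wu \cite{CGNPPW23} treated normal varieties. Jinnouchi \cite{Jin26a} then allowed the polarization to be any nef and big class. The purpose of this paper is to give a simpler proof of that theorem.

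\subsection{The Kobayashi-Hitchin correspondence}
For a nef and big class $\alpha$, the role of the K\"ahler metric is played by an \emph{adapted current} $T$. This is a K\"ahler metric on the ample locus $\Amp(\alpha)$ that is a limit of global K\"ahler metrics with $L^p$-bounded volume forms. A HYM metric for $T$ is \emph{$T$-adapted} if its curvature is square integrable and it grows at most polynomially toward the boundary of $\Amp(\alpha)$. The precise definitions, recalled in Section \ref{sec prelim}, are those of \cite{Jin26a}.

\begin{mainthm}[{\cite[Theorem A]{Jin26a}}]\label{main}
Let $T$ be an adapted current in a nef and big class $\alpha$ on a compact K\"ahler manifold $X$ of dimension $n$. For a holomorphic vector bundle $E$ on $X$, the following are equivalent:
\begin{enumerate}
\item[(1)] $E$ is $\alpha^{n-1}$-slope polystable.
\item[(2)] $E$ carries a $T$-adapted HYM metric.
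\end{enumerate}
The metric is unique up to scaling in the following sense. Two $T$-adapted HYM metrics $h,h'$ have the same Chern connection, and there is a parallel orthogonal splitting $E|_{\Amp(\alpha)}=\bigoplus V_a$ with $h'=c_ah$ on $V_a$ for constants $c_a>0$. If $E$ is stable, then $h'=ch$ for a single constant $c$.
\end{mainthm}

The example $E=\mathcal{O}_X^{\oplus2}$ shows that the factors must be allowed to scale separately. Accordingly, the restatement in \cite{Jin26b} asserts uniqueness up to one constant for stable bundles only.

\subsection{The proof and its relation to earlier work}
As in \cite{CGNPPW23} and \cite{Jin26a}, the metric on a stable bundle is a limit of HYM metrics $h_0H_i$ for K\"ahler forms approximating $T$. In \cite{Jin26a}, the bound on $H_i$ combines the mean value inequality of Guo-Phong-Sturm \cite{GPS24}, a logarithmic integrability estimate, and Simpson's analysis \cite{Sim88} of the normalized limit of $\log H_i$ and its spectral projections. The converse and the uniqueness are reached through a series of Bochner arguments, twisted by auxiliary HYM line bundles. We replace these steps as follows.

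\begin{itemize}
\item A barrier function reduces the bound on $H_i$ to a fixed compact subset of the ample locus (Lemma \ref{barrier}).
\item If the bound fails there, the pigeonhole principle gives numbers $t_i$ for which the bounded endomorphisms $(1+e^{t_i}H_i)^{-1}$ converge directly to a destabilizing projection (Proposition \ref{estimate}). Only one limit is taken, and no spectral analysis of it is needed.
\item One integration by parts (Lemma \ref{comparison}) extends the resulting subsheaf across the non-K\"ahler locus, computes its degree, and shows that stability is open.
\item The converse, the uniqueness and the gradient estimate follow from Stokes' formula for functions of logarithmic growth (Lemma \ref{stokes}).
\end{itemize}

The statement of Theorem \ref{main} raises two more points, which are not addressed in \cite{Jin26a}. First, the splitting in the definition of polystability is only holomorphic on $\Amp(\alpha)$, so it might have essential singularities. Second, an adapted metric is bounded only from above, while the converse needs a lower bound as well (in \cite{Jin26a} it comes from assuming $\det\Psi=1$). Lemma \ref{concavity} settles both. It is not needed for the existence of the metric on a stable bundle.

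Several ideas are borrowed. Extracting a subsheaf from divergent metrics is the method of \cite{UY86}, and our converse follows Kobayashi and L\"ubke. The barrier combines Tsuji's trick \cite{Tsu88} with an auxiliary Monge-Amp\`ere equation in the spirit of \cite{GPS24}. Lemma \ref{comparison} is a form of the comparison principle (cf.\ \cite{BEGZ10}). Lemma \ref{concavity} pairs the Hahn-Banach theorem with a Monge-Amp\`ere equation, following Lamari \cite{Lam99} and Chiose \cite{Chi16}, and uses cut-off functions familiar from the extension theory of positive currents (cf.\ \cite{DEE03}). No result of \cite{Jin26a} is used. The known results on which we rely are collected in Theorems \ref{known MA} and \ref{known HYM}.

\section{Preliminaries and Definitions}\label{sec prelim}
Manifolds are connected and $dd^c=\ii\partial\delbar$. For a K\"ahler form $\sigma$ we define $\Lambda_\sigma$ by $(\Lambda_\sigma\eta)\sigma^n=n\,\eta\wedge\sigma^{n-1}$ and put $\Delta_\sigma=\Lambda_\sigma dd^c$. We write $\Theta_h=\ii F_h$ for the Chern curvature of a hermitian metric $h$. For an endomorphism-valued $(1,0)$-form $B$, we put $|B|^2=|B^*|^2=\Lambda_\sigma\ii\Tr(B\wedge B^*)$.

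\subsection{Nef and big classes}
A class is \emph{nef} if it lies in the closure of the K\"ahler cone, and \emph{big} if it contains a K\"ahler current. The \emph{ample locus} $\Amp(\alpha)$ of a big class consists of the points near which some K\"ahler current in $\alpha$ is smooth. Its complement is the \emph{non-K\"ahler locus} $E_{nK}(\alpha)$.

\begin{theo}\label{known MA}
Let $\alpha$ be a nef and big class on a compact K\"ahler manifold $(Y,\omega)$ of dimension $n$.
\begin{enumerate}
\item[(1)] {\rm(\cite[Theorem 3.17]{Bou04})} Some K\"ahler current in $\alpha$ has analytic singularities and is singular exactly along $E_{nK}(\alpha)$.
\item[(2)] {\rm(\cite{CT15})} Every prime divisor $D\subset E_{nK}(\alpha)$ satisfies $\alpha^{n-1}\cdot D=0$.
\item[(3)] {\rm(\cite{Yau78}, \cite[Theorems 3.1, 5.1]{BEGZ10})} For every smooth positive volume form $dV$ of mass $\alpha^n$, there is a closed positive current $\hat T\in\alpha$ that is smooth on $\Amp(\alpha)$ and satisfies $\hat T^n=dV$ there.
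\item[(4)] {\rm(Ko{\l}odziej's estimate in the form of \cite[Theorem 4.1]{BEGZ10}, \cite[\S1.4]{DGG23})} Let $\theta\le C_0\omega$ be a smooth closed real $(1,1)$-form and $\theta+dd^c\varphi$ a K\"ahler form with $\sup\varphi=0$. Suppose that its volume is at least $1/C_0$ and that $\|(\theta+dd^c\varphi)^n/\omega^n\|_{L^p}\le C_0$, where $p>1$. Then $\varphi\ge v-C$ for all $\theta$-plurisubharmonic ($\theta$-psh) $v\le0$, with $C$ depending only on $Y,\omega,p,C_0$.
\end{enumerate}
\end{theo}

\subsection{Definition of \texorpdfstring{$\alpha^{n-1}$}{alpha}-slope polystability}
\begin{defi}\label{def stable}
The slope of a torsion free sheaf $\cE$ on $X$ is $\mu_\alpha(\cE)=c_1(\cE)\cdot\alpha^{n-1}/\rk\cE$. We call $\cE$ \emph{$\alpha^{n-1}$-slope stable} if $\mu_\alpha(\cF)<\mu_\alpha(\cE)$ whenever $\cF\subset\cE$ and $0<\rk\cF<\rk\cE$. We call it \emph{$\alpha^{n-1}$-slope polystable} if it is isomorphic over $\Amp(\alpha)$ to $\bigoplus\cE_j$, where the $\cE_j$ are stable torsion free sheaves on $X$ of equal slope.
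\end{defi}

\begin{rema}\label{pullback}
A modification $\nu:Y\to X$ is an isomorphism over the complement of a set of codimension at least $2$. If torsion free sheaves $F$ on $Y$ and $\cF$ on $X$ agree there, then $\nu_*c_1(F)=c_1(\cF)$, so $\mu_{\nu^*\alpha}(F)=\mu_\alpha(\cF)$. In particular $\nu^*\cE/\Tor$ is stable if $\cE$ is: compare a subsheaf $F$ with $\nu_*F\cap\cE$.
\end{rema}

\subsection{Adapted closed positive \texorpdfstring{$(1,1)$}{(1,1)}-currents}
Let $\nu:Y\to X$ be a composition of blow-ups for which $D=E_{nK}(\nu^*\alpha)$ is a simple normal crossing divisor. Fix a K\"ahler form $\omega_Y$, and a defining section $s_D$ with a smooth norm $|s_D|\le1$. By \cite[Proposition 2.5]{Tos18}, $D$ is the union of $\nu^{-1}(E_{nK}(\alpha))$ and the exceptional locus. Thus $\nu$ identifies
\[
U:=Y\setminus D
\]
with the complement in $\Amp(\alpha)$ of a (possibly empty) analytic set of codimension at least $2$.

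\begin{defi}\label{def current}
A closed positive current $T\in\alpha$ is \emph{adapted} if, for some such $\nu$,
\begin{enumerate}
\item[(1)] $T$ is a smooth K\"ahler form on $\Amp(\alpha)$;
\item[(2)] $\nu^*T\ge|s_D|^{2m}\omega_Y$ for some $m\ge0$;
\item[(3)] $T$ is the limit in $C^\infty_\loc(U)$ of K\"ahler forms $\omega_i\in\nu^*\alpha+\frac1i\{\omega_Y\}$ whose densities $\omega_i^n/\omega_Y^n$ are bounded in $L^p(Y)$ for some $p>1$.
\end{enumerate}
\end{defi}
We will not need condition (2).

\subsection{\texorpdfstring{$T$}{T}-adapted HYM metrics}
Fix a smooth hermitian metric $h_0$ on $E$, and let $\partial_0$ be the $(1,0)$-part of its Chern connection.

\begin{defi}\label{def metric}
Write a smooth metric on $E|_{\Amp(\alpha)}$ as $h=h_0\Psi^2$, with $\Psi$ positive and $h_0$-hermitian. It is a \emph{$T$-adapted HYM metric} if, for some $\lambda\in\mathbb{R}$ and $l\ge0$,
\begin{enumerate}
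\item[(a)] $\Lambda_T\Theta_h=\lambda$ and $\int_{\Amp(\alpha)}|\Theta_h|^2_{h,T}\,T^n<\infty$;
\item[(b)] $|s_D|^l|\Psi|_{h_0}$ is bounded on $U$;
\item[(c)] $\int_U|s_D|^{2l}|\partial_0\Psi|^2_{h_0,T}\,T^n<\infty$.
\end{enumerate}
\end{defi}

\begin{theo}\label{known HYM}
Let $(E,h_0)$ be a hermitian holomorphic bundle on a K\"ahler manifold $(M,\sigma)$.
\begin{enumerate}
\item[(1)] {\rm(\cite{UY86})} If $M$ is compact and $E$ is slope stable for $\{\sigma\}$, then $E$ has a $\sigma$-HYM metric.
\item[(2)] {\rm(\cite{UY86}, \cite{Pop05}; the result is local)} If $P\in L^2_{1,\loc}(\mathrm{End}\,E)$ satisfies $P=P^*=P^2$ and $(1-P)\delbar P=0$, then $P$ is almost everywhere the projection onto a saturated coherent subsheaf.
\item[(3)] {\rm(\cite[Lemma 3.1]{Sim88})} For any metric $h=h_0H$ we have
\[
\Delta_\sigma\log\Tr H^{\pm1}\ge-|\Lambda_\sigma\Theta_{h_0}|_{h_0}-|\Lambda_\sigma\Theta_h|_h.
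\]
\item[(4)] {\rm(\cite[Proposition 1]{BS94} and Schauder estimates)} Let $\sigma_i\to\sigma$ in $C^\infty_\loc$, and let $h_0H_i$ be $\sigma_i$-HYM metrics with bounded HYM constants. If the $H_i^{\pm1}$ are locally uniformly bounded, then a subsequence converges in $C^\infty_\loc$.
\item[(5)] {\rm(\cite[Theorem 2]{BS94})} A HYM metric on $E$ with square integrable curvature, defined off an analytic set of codimension at least $2$, extends to a smooth metric on $E$.
\end{enumerate}
\end{theo}

\section{Proof of Theorem \ref{main}}
We are free to blow up $Y$ further over $D$, since this affects neither $U$ nor Definition \ref{def metric}. We write $\alpha$ also for its pull-back. Resolve the singularities of the current in Theorem \ref{known MA} (1), and subtract a small exceptional divisor from its smooth part. This writes $\alpha$ as a K\"ahler class $\{\omega\}$ plus an effective $\mathbb{R}$-divisor with support $D$.

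If $\beta$ denotes the additional blow-up, we replace $\omega_i$ by $\beta^*\omega_i+\varepsilon_i\omega$. As $\beta$ has bounded Jacobian, the densities of the $\beta^*\omega_i^n$ are bounded in $L^p$. The same then holds for the new forms if $\varepsilon_i>0$ tends to zero fast enough. We arrive at the following setting.

\begin{notation}\label{setting}
Constants denoted by $C$ are independent of $i$.
\begin{itemize}
\item $\psi=\sum a_j\log|s_j|^2-1\le-1$, where $a_j>0$ and the $s_j$ define the components $D_j$ of $D$. There are a smooth form $\theta\in\alpha$ and a K\"ahler form $\omega$ on $Y$ with $\theta+dd^c\psi=\omega+2\pi\sum a_j[D_j]$. By Theorem \ref{known MA} (2) and the projection formula, $\alpha^{n-1}\cdot D_j=0$.
\item $\omega_i=\theta_i+dd^c\varphi_i$ with $\sup\varphi_i=0$, where $\theta_i\ge\theta$ and $\theta_i\to\theta$ smoothly. We abbreviate $\Lambda_i=\Lambda_{\omega_i}$ and $\Delta_i=\Delta_{\omega_i}$.
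\item $\varphi$ is the $L^1$-limit of a subsequence of $(\varphi_i)$. It is $\theta$-psh and $T=\theta+dd^c\varphi$ on $U$, so it is smooth there. By Theorem \ref{known MA} (4),
\begin{equation}\label{minimal}
\varphi_i\ge v-C\quad\text{and}\quad\varphi\ge v-C\qquad\text{for all $\theta$-psh }v\le0.
\end{equation}
\item Until Section \ref{sec end}, $(E,h_0)$ is any hermitian holomorphic bundle on $Y$, of rank $r$. A smooth metric $h$ on $E|_U$ is \emph{moderate} if $e^{C\psi}h_0\le h\le e^{-C\psi}h_0$ for some $C$. Condition (b) of Definition \ref{def metric} is the second of these inequalities.
\end{itemize}
\end{notation}

\subsection{Preliminary results}
\subsubsection{A pointwise formula and integration by parts}
The following formula is the Gauss-Codazzi equation for the diagonal in $(E,h_0)\oplus(E,h)$. It is local, and holds for any two metrics and any K\"ahler form $\sigma$.

\begin{lemm}\label{identity}
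Let $h=h_0H$, $P=(1+H)^{-1}$, $Q=1-P$ and $B=Q^{1/2}(H^{-1}\partial_0H)P^{1/2}$. Then, with norms taken in $h_0$ and $\sigma$,
\begin{gather}
\Delta_\sigma\log\det(1+H)=|B|^2+\Tr\big(Q\,\Lambda_\sigma(\Theta_{h_0}-\Theta_h)\big),\label{logdet}\\
|\delbar P|\le|B|,\qquad|Q\,\delbar P|^2\le\Tr(PQ)\,|B|^2.\label{dP}
\end{gather}
\end{lemm}
\begin{proof}
Put $A=H^{-1}\partial_0H$, so that $\ii\,\delbar A=\Theta_h-\Theta_{h_0}$. Since $PH=Q$, we have $\partial_0P=-P(\partial_0H)P=-QAP$. Taking adjoints gives
\[
\delbar Q=-\delbar P=PA^*Q=P^{1/2}B^*Q^{1/2},
\]
and (\ref{dP}) follows because $0<P,Q<1$. Next, $\partial\log\det(1+H)=\Tr(QA)$. Applying $-\ii\,\delbar$, we get
\[
dd^c\log\det(1+H)=\ii\Tr(A\wedge\delbar Q)+\Tr\big(Q(\Theta_{h_0}-\Theta_h)\big).
\]
Finally, $\Tr(A\wedge PA^*Q)=\Tr(B\wedge B^*)$.
\end{proof}

\begin{lemm}\label{comparison}
\begin{enumerate}
\item[(1)] Every closed positive $(1,1)$-current $S$ on $U$ satisfies $\int_US\wedge\omega^{n-1}\le\int_US\wedge T^{n-1}$.
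\item[(2)] Every closed positive $(1,1)$-current $S$ on $Y$ satisfies $\int_US\wedge T^{n-1}=\{S\}\cdot\alpha^{n-1}$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $0<\delta\le1$ choose a K\"ahler form $\sigma_\delta\in(1-\delta)\alpha+\delta\{\omega\}$, with $\sigma_1=\omega$. On $U$ we have $\sigma_\delta=\theta+dd^c\psi_\delta$, where $\psi_\delta$ is $\theta$-psh and $\psi_\delta-\delta\psi$ is smooth on $Y$. Applying (\ref{minimal}) to $\psi_{\delta/2}$ gives
\begin{equation}\label{proper}
\psi_\delta-\varphi\le\tfrac\delta2\psi+C_\delta\longrightarrow-\infty\quad\text{along }D.
\end{equation}
Put $g=\psi_\delta-\varphi$ and $\Gamma=\sum_{j=0}^{n-2}\sigma_\delta^j\wedge T^{n-2-j}$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Then $\chi(g+k)$ has compact support in $U$, so
\[
0=\int_US\wedge dd^c\chi(g+k)\wedge\Gamma\ge\int_U\chi'(g+k)\,S\wedge(\sigma_\delta^{n-1}-T^{n-1}).
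\]
Letting $k\to\infty$ yields $\int_US\wedge\sigma_\delta^{n-1}\le\int_US\wedge T^{n-1}$. For $\delta=1$ this is (1).

In (2), the part of $S$ carried by $D$ has the form $\sum c_j[D_j]$ and contributes to neither side, so we may discard it. The last inequality then reads $\{S\}\cdot\{\sigma_\delta\}^{n-1}\le\int_US\wedge T^{n-1}$, and we let $\delta\to0$. The reverse inequality is Fatou's lemma for $S\wedge\omega_i^{n-1}$.
\end{proof}

By linearity, (2) holds for differences of closed positive currents. In particular $\int_UT^n=\alpha^n$, the function $\Lambda_T\omega$ is $T^n$-integrable, and
\begin{equation}\label{psi}
\int_U\Delta_T\psi\;T^n=n(\{\omega\}-\alpha)\cdot\alpha^{n-1}=0.
\end{equation}
Fix a smooth nondecreasing function $\kappa$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The functions $\eta_k=\kappa(\psi/k)$ have compact support in $U$ and increase to $1$.

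\begin{lemm}\label{stokes}
Let $u$ be a function on $U$ with $|u|\le C|\psi|$. Suppose that the distribution $\Delta_Tu$ is a locally integrable function, bounded below by an element of $L^1(U,T^n)$. Then $\Delta_Tu\in L^1(U,T^n)$ and $\int_U\Delta_Tu\;T^n=0$.
\end{lemm}
\begin{proof}
With $A_k=\{-2k<\psi<-k\}$ we have
\[
\Big|\int_U\eta_k\Delta_Tu\;T^n\Big|=\Big|\int_Uu\,\Delta_T\eta_k\;T^n\Big|\le C\int_{A_k}|\Delta_T\psi|\,T^n+\frac Ck\int_{A_k}|\partial\psi|^2\,T^n.
\]
The first term tends to $0$ because $\Delta_T\psi$ is integrable. So does the second, since by (\ref{psi})
\[
\frac1k\int_{A_k}|\partial\psi|^2\,T^n=-\int_U\min\{1,(2+\psi/k)_+\}\,\Delta_T\psi\;T^n\longrightarrow0.
\]
We conclude by monotone convergence.
\end{proof}

\subsubsection{Subsheaves}
Let $\cF$ be a saturated subsheaf of $E$ or of $E|_U$, and let $h$ be a smooth metric. Off an analytic set $Z$ of codimension at least $2$, $\cF$ is a subbundle; let $p_h$ be the $h$-orthogonal projection onto it. If $\tau$ is a local generator of $\det\cF\subset\bigwedge^{\rk\cF}E$, then $\log|\tau|_h^2$ is quasi-psh. So the curvature current $\gamma_h=-dd^c\log|\tau|^2_h$ of $\det\cF$ has no mass on $Z$. Off $Z$, the Gauss-Codazzi equation gives
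\begin{equation}\label{GC}
\gamma_h=\Tr(p_h\Theta_h)-e_h,\qquad e_h:=\ii\Tr\big((\delbar p_h)^*\wedge\delbar p_h\big)\ge0.
\end{equation}
Hence there is a constant $C_E$, independent of $\cF$, such that the closed current $S_\cF:=C_E\,\omega-\gamma_{h_0}$ satisfies
\begin{equation}\label{SF}
0\le e_{h_0}\le S_\cF\le e_{h_0}+2C_E\,\omega.
\end{equation}

\begin{lemm}\label{subsheaves}
\begin{enumerate}
\item[(1)] Let $\cF\subset E$ be saturated, and let $h$ be a moderate metric with $|\Lambda_T\Theta_h|_h\in L^1(U,T^n)$, for example $h=h_0$. Then
\[
2\pi n\,c_1(\cF)\cdot\alpha^{n-1}=\int_U\big(\Tr(p_h\Lambda_T\Theta_h)-|\delbar p_h|^2_{h,T}\big)\,T^n.
\]
\item[(2)] A saturated subsheaf $\cF\subset E|_U$ with $\int_U|\delbar p_{h_0}|_{h_0,T}^2\,T^n<\infty$ extends to a saturated subsheaf of $E$.
\item[(3)] If $E$ is stable for $\alpha$, then it is stable for $\{\omega_i\}$ when $i$ is large.
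\end{enumerate}
\end{lemm}
\begin{proof}
(1) By Lemma \ref{comparison} (2), the function $\Lambda_T\gamma_{h_0}$ is integrable, and its integral is the left-hand side. The function $u=\log(|\tau|^2_h/|\tau|^2_{h_0})$ satisfies $|u|\le C|\psi|$. By (\ref{GC}),
\[
\Delta_Tu=\Lambda_T\gamma_{h_0}-\Tr(p_h\Lambda_T\Theta_h)+|\delbar p_h|^2_{h,T}.
\]
Now apply Lemma \ref{stokes}.

(2) By (\ref{SF}) and Lemma \ref{comparison} (1), $\int_Ue_{h_0}\wedge\omega^{n-1}\le\int_US_\cF\wedge T^{n-1}<\infty$. So the bounded hermitian endomorphism $p_{h_0}$ has square integrable derivative with respect to $\omega$. Analytic sets are removable for such sections, hence $p_{h_0}\in L^2_1(Y)$. Theorem \ref{known HYM} (2) on $Y$ gives the extension.

(3) Otherwise, for infinitely many $i$ there is a saturated $\cF_i\subset E$ with $0<\rk\cF_i<r$ and $\mu_{\{\omega_i\}}(\cF_i)\ge\mu_{\{\omega_i\}}(E)$. The current $S_{\cF_i}$ has no mass on $D$, and both $\alpha$ and $\{\omega_i\}-\alpha$ are nef. So Lemma \ref{comparison} gives
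\[
\int_YS_{\cF_i}\wedge\omega^{n-1}\le\{S_{\cF_i}\}\cdot\alpha^{n-1}\le\{S_{\cF_i}\}\cdot\{\omega_i\}^{n-1}\le C.
\]
The integral classes $c_1(\cF_i)$ are therefore bounded in $H^2(Y,\mathbb{R})$. Along a subsequence, $c_1(\cF_i)$ and $\rk\cF_i$ are constant. Passing to the limit gives $\mu_\alpha(\cF_i)\ge\mu_\alpha(E)$, a contradiction.
\end{proof}

\subsubsection{Concavity of the ample locus}
The next lemma handles the two extra points mentioned in the introduction. It is not used before Section \ref{sec end}.

\begin{lemm}\label{concavity}
Suppose that $D\ne\emptyset$, so that $n\ge2$, and let $A>0$. There are a compact set $K\subset U$ and a quasi-psh function $\rho\le0$ on $U$, with $dd^c\rho\ge-2T$ and $\rho\to-\infty$ along $D$, that have the following property. For every smooth $(1,1)$-form $S\ge0$ on $U$ and every $k>0$,
\begin{equation}\label{mass}
A\int_{\{\rho>-k\}}S\wedge T^{n-1}\le(A+2)\int_KS\wedge T^{n-1}+\int_U\rho_k\,dd^cS\wedge T^{n-2},
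\end{equation}
where $\rho_k=\max\{\rho+k,0\}$.
\end{lemm}
\begin{proof}
Put $L=2(n-1)(A+2)$ and $\varepsilon=\alpha^n/(4nL^{n-1})$. Let $\mathcal{K}$ be the compact convex set of closed positive currents in $\alpha$. By Lemma \ref{comparison} (2), the continuous functions $\hat T\mapsto\int\eta_k\hat T\wedge T^{n-1}$ on $\mathcal{K}$ increase to the constant $\alpha^n$. Dini's theorem gives a compact set $K\subset U$ with
\[
\int_{U\setminus K}\hat T\wedge T^{n-1}\le\varepsilon\qquad\text{for all }\hat T\in\mathcal{K}.
\]
We claim that some $\hat T\in\mathcal{K}$ satisfies
\begin{equation}\label{two large}
\hat T\wedge T^{n-2}\ge(A+2)\,T^{n-1}\quad\text{on }U\setminus K.
\end{equation}
Let $R\ge0$ be a smooth $(1,1)$-form with compact support in $U\setminus K$ and $\int R\wedge T^{n-1}=1$. By the Hahn-Banach theorem, it suffices to find for each such $R$ some $\hat T\in\mathcal{K}$ with $\int R\wedge\hat T\wedge T^{n-2}\ge A+2$.

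Theorem \ref{known MA} (3) provides $\hat T\in\mathcal{K}$, smooth on $U$, with $\hat T^n\ge\frac12\alpha^n\,R\wedge T^{n-1}$. Let $\ell_1\ge\dots\ge\ell_n$ be its eigenvalues with respect to $T$. On $\{\ell_2\le L\}$ we have $\hat T^n\le L^{n-1}\ell_1T^n\le nL^{n-1}\hat T\wedge T^{n-1}$. So this set has mass at most $2nL^{n-1}\varepsilon/\alpha^n=\frac12$ for the measure $R\wedge T^{n-1}$. On its complement, $\hat T\wedge T^{n-2}\ge\frac{L}{n-1}T^{n-1}$. Hence $\int R\wedge\hat T\wedge T^{n-2}\ge A+2$, which proves the claim.

Write the current in (\ref{two large}) as $\hat T=\theta+dd^c\hat\varphi$, and put $\rho=\hat\varphi+\psi-2\varphi-C$. By (\ref{minimal}) and (\ref{proper}), $\rho\le0$ for large $C$, and $\rho\to-\infty$ along $D$. Moreover $dd^c\rho=\hat T+\omega-2T$ on $U$. Mollifying $\rho$ locally and using the convexity of $\max$, we obtain
\[
dd^c\rho_k\ge1_{\{\rho>-k\}}(\hat T_{\rm ac}-2T),
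\]
where the absolutely continuous part $\hat T_{\rm ac}$ still satisfies (\ref{two large}). Pair this with $S\wedge T^{n-2}$. As $\rho_k$ has compact support, integration by parts gives (\ref{mass}).
\end{proof}

\begin{corr}\label{automatic}
\begin{enumerate}
\item[(1)] Every holomorphic subbundle of $E|_U$ extends to a saturated subsheaf of $E$. Every holomorphic morphism over $U$ between vector bundles on $Y$ is meromorphic along $D$.
\item[(2)] If $u\in C^\infty(U,\mathbb{R})$ and $\int_U|dd^cu|_T^2\,T^n<\infty$, then $\int_U\Delta_Tu\;T^n=0$.
\end{enumerate}
\end{corr}
\begin{proof}
We may assume $D\neq\emptyset$.

(1) For a subbundle $\cF$, the form $S_\cF$ is smooth and closed. Letting $k\to\infty$ in (\ref{mass}) gives $\int_US_\cF\wedge T^{n-1}<\infty$, so Lemma \ref{subsheaves} (2) applies. In particular, the graph of a morphism $f:E_1|_U\to E_2|_U$ extends to a coherent sheaf $\mathcal{G}\subset E_1\oplus E_2$. The cokernel of $\mathcal{G}\to E_1$ is supported on $D$, so it is annihilated by some $s_D^l$. Then $s_D^lf$ is holomorphic on $Y$.

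(2) Take $S=\ii\partial u\wedge\delbar u$, for which $dd^cS=-(dd^cu)^2$. Since $0\le\rho_k\le k$, (\ref{mass}) gives
\[
\int_{\{\rho>-k\}}|\partial u|^2\,T^n\le C_A+Ck/A,
\]
with $C$ independent of $A$ and $k$. From $\Delta_T\rho_k\ge-2n$ we get $\int|\partial\rho_k|^2\,T^n\le2n\int\rho_k\,T^n\le2nk\,\alpha^n$. Integration by parts and the Cauchy-Schwarz inequality yield
\[
\Big|\int_U\frac{\rho_k}k\,\Delta_Tu\;T^n\Big|^2\le2n\,\alpha^n\Big(\frac{C_A}k+\frac CA\Big).
\]
Let $k\to\infty$, so that $\rho_k/k\to1$ almost everywhere, and then let $A\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1) \texorpdfstring{$\Rightarrow$}{=>} (2)}
\subsubsection{Reduction of the uniform estimate to a compact set}
\begin{lemm}\label{barrier}
There are a compact set $K\subset U$ and a constant $C$ such that every $v\in C^\infty(Y)$ with $\Delta_iv\ge-1-\Lambda_i\omega$ satisfies $v\le\sup_Kv+C|\psi|$.
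\end{lemm}
\begin{proof}
By the $L^p$ bound, small neighborhoods of $D$ have uniformly small $\omega_i^n$-volume. So there is a smooth function $F\ge1$ on $Y$, equal to $2\cdot4^n$ outside a compact set $K\subset U$, with $\int F\omega_i^n\le2\int\omega_i^n$ for all $i$. Yau's theorem gives K\"ahler forms $\hat\omega_i=\theta_i+dd^c\hat\varphi_i$ with
\[
\hat\omega_i^n=c_iF\omega_i^n,\qquad\tfrac12\le c_i\le1,\qquad\sup\hat\varphi_i=0.
\]
Put $b_i=\hat\varphi_i+\psi-2\varphi_i$. By Theorem \ref{known MA} (4), both $\hat\varphi_i$ and $\varphi_i$ lie between $\psi-C$ and $0$, so $|b_i|\le C|\psi|$. Outside $K$, the arithmetic-geometric mean inequality gives $\Lambda_i\hat\omega_i\ge4n$. Therefore
\[
\Delta_ib_i\ge\Lambda_i(\hat\omega_i+\omega-2\omega_i)\ge2n+\Lambda_i\omega\quad\text{on }U\setminus K.
\]
Thus $v+b_i$ is strictly subharmonic on $U\setminus K$. It tends to $-\infty$ along $D$, so it attains its maximum in $K$.
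\end{proof}

\subsubsection{Proof of the uniform estimate}
Suppose that $E$ is stable for $\alpha$. By Lemma \ref{subsheaves} (3) and Theorem \ref{known HYM} (1), for large $i$ there are metrics $h_i=h_0H_i$ with $\Lambda_i\Theta_{h_i}=\lambda_i$. Here $\lambda_i\to\lambda:=2\pi n\,\mu_\alpha(E)/\alpha^n$. Put $v_i^\pm=\log\Tr H_i^{\pm1}$. With $K$ as in Lemma \ref{barrier}, we scale $h_i$ so that
\[
\sup_Kv_i^+=\sup_Kv_i^-=:M_i\ge0.
\]

\begin{prop}\label{estimate}
We have $v_i^\pm\le C|\psi|$ on $U$.
\end{prop}
\begin{proof}
Theorem \ref{known HYM} (3) gives $\Delta_iv_i^\pm\ge-C(1+\Lambda_i\omega)$. By Lemma \ref{barrier},
\[
w_i^\pm:=M_i+C|\psi|-v_i^\pm\ge0.
\]
It remains to bound $M_i$. Suppose that $M_i\to\infty$ along a subsequence. We pass to further subsequences without comment.

The $w_i^\pm$ are nonnegative, their infima over $K$ are bounded, and the $\Delta_iw_i^\pm$ are locally uniformly bounded above on $U$. Since $\omega_i\to T$ in $C^\infty_\loc(U)$, the weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, bounds $w_i^\pm$ in $L^1_\loc(U)$. Hence we may assume that
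\begin{equation}\label{spread}
v_i^\pm/M_i\to1\quad\text{almost everywhere}.
\end{equation}

We now choose a scale. For $P(t)=(1+e^tH_i)^{-1}$, the function $\Tr P(t)$ takes values in $(0,r)$ and has derivative $-\Tr\big(P(t)(1-P(t))\big)$. Averaging over $|t|\le M_i/2$, we find $t_i$ in this interval such that $P_i=P(t_i)$ and $Q_i=1-P_i$ satisfy
\begin{equation}\label{pigeon}
\int_Y\Tr(P_iQ_i)\,\omega_i^n\le\frac{r\{\omega_i\}^n}{M_i}\longrightarrow0.
\end{equation}
Apply Lemma \ref{identity} to the HYM metric $e^{t_i}h_i$ and integrate over $Y$. Since $\Tr(\Lambda_i\Theta_{h_0}-\lambda_i)$ has integral zero, we obtain
\begin{equation}\label{energy}
\int_Y|\delbar P_i|^2\,\omega_i^n\le\int_Y|B_i|^2\,\omega_i^n=\int_Y\Tr\big(P_i(\Lambda_i\Theta_{h_0}-\lambda_i)\big)\,\omega_i^n\le C.
\end{equation}
The $P_i$ are hermitian and bounded. So we may assume that $P_i\to P$ weakly in $L^2_{1,\loc}(U)$, strongly in $L^2_\loc(U)$, and almost everywhere.

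By (\ref{pigeon}), $P=P^*=P^2$. By (\ref{dP}), (\ref{pigeon}) and (\ref{energy}), $Q_i\delbar P_i\to0$ in $L^1_\loc(U)$, so $(1-P)\delbar P=0$. Thus $P$ is the projection onto a saturated subsheaf $\cF\subset E|_U$. By (\ref{spread}) and $|t_i|\le M_i/2$, almost everywhere the largest eigenvalue of $e^{t_i}H_i$ tends to $\infty$ and the smallest tends to $0$. Hence $0<\rk\cF<r$.

The last integrand in (\ref{energy}) is dominated by $C(\omega\wedge\omega_i^{n-1}+\omega_i^n)$. These forms converge pointwise on $U$, and by Lemma \ref{comparison} (2) no mass is lost in the limit. Generalized dominated convergence and lower semicontinuity therefore give
\[
\int_U|\delbar P|^2\,T^n\le\int_U\Tr\big(P(\Lambda_T\Theta_{h_0}-\lambda)\big)\,T^n<\infty.
\]
By Lemma \ref{subsheaves} (2), $\cF$ extends to $Y$. By Lemma \ref{subsheaves} (1), the last inequality says that $\mu_\alpha(\cF)\ge\mu_\alpha(E)$. This contradicts stability.
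\end{proof}

\begin{corr}\label{stable case}
If $E$ is stable for $\alpha$, then $E|_U$ has a moderate metric $h$ with $\Lambda_T\Theta_h=2\pi n\,\mu_\alpha(E)/\alpha^n$ and $\int_U|\Theta_h|^2_{h,T}\,T^n<\infty$.
\end{corr}
\begin{proof}
By Proposition \ref{estimate} and Theorem \ref{known HYM} (4), a subsequence of $(h_i)$ converges in $C^\infty_\loc(U)$ to a moderate solution $h$. The quantity
\[
\int_Y|\Theta_{h_i}|^2_{h_i,\omega_i}\,\omega_i^n=r\lambda_i^2\{\omega_i\}^n-n(n-1)\int_Y\Tr(\Theta_{h_i}\wedge\Theta_{h_i})\wedge\omega_i^{n-2}
\]
is cohomological, hence bounded. Fatou's lemma gives the curvature bound.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{main} (1) \texorpdfstring{$\Rightarrow$}{=>} (2)}\label{sec end}
From now on $E$ is the given bundle on $X$, and we use the same letter for its pull-back to $Y$. Let $f:E\to\bigoplus\cE_j$ be an isomorphism over $\Amp(\alpha)$ as in Definition \ref{def stable}. The $\cE_j$ are locally free on $\Amp(\alpha)$. By \cite{Ros68} and resolution of singularities, we can choose $Y$ in Notation \ref{setting} so that each $E_j=\nu^*\cE_j/\Tor$ is locally free. The $E_j$ are stable of equal slope by Remark \ref{pullback}.

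Give each $E_j$ the metric of Corollary \ref{stable case}, and let $h=h_0H=h_0\Psi^2$ be the pull-back of their direct sum by $f$. By Corollary \ref{automatic} (1), $f$ and $f^{-1}$ are meromorphic along $D$. So $h$ is moderate, and it satisfies (b). By Theorem \ref{known HYM} (5), it extends smoothly from $U$ to $\Amp(\alpha)$, and it satisfies (a).

It remains to check (c). We have $0\le\log\det(1+H)\le C|\psi|$, and the last term of (\ref{logdet}) is integrable for $\sigma=T$. Lemma \ref{stokes} shows that $\int_U|B|^2\,T^n<\infty$. Moreover,
\[
\Psi\,\partial_0\Psi+(\partial_0\Psi)\Psi=\partial_0H=HQ^{-1/2}BP^{-1/2}.
\]
Reading this in an orthonormal eigenbasis of $\Psi$ and using moderateness, we get $|\partial_0\Psi|\le e^{C|\psi|}|B|$. This gives (c). \qed

\subsection{Proof of Theorem \ref{main} (2) \texorpdfstring{$\Rightarrow$}{=>} (1) and the uniqueness}
\begin{lemm}\label{moderate}
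A $T$-adapted HYM metric $h$ is moderate, and its HYM constant is $2\pi n\,\mu_\alpha(E)/\alpha^n$.
\end{lemm}
\begin{proof}
Line bundles are stable, so Corollary \ref{stable case} gives a metric $g$ on $\det E$. Put $u=\log(\det h/g)$. Then $dd^cu=\Theta_g-\Tr\Theta_h$ is square integrable and $\Delta_Tu$ is constant. By Corollary \ref{automatic} (2) this constant is zero, which determines the HYM constant. By (b), $0\le\log(1+e^u)\le C|\psi|$, and
\[
\Delta_T\log(1+e^u)=\frac{e^u}{(1+e^u)^2}|\partial u|^2\ge0.
\]
Lemma \ref{stokes} now shows that $u$ is constant. So $\det h$ is moderate. Together with the upper bound (b), this gives the lower bound on $h$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Let $h$ be a $T$-adapted HYM metric, and let $\cF\subset E$ be a nonzero saturated subsheaf on $X$. Apply Lemma \ref{subsheaves} (1) to the saturated subsheaf that $\cF$ induces on $Y$. By Remark \ref{pullback} and Lemma \ref{moderate},
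\begin{equation}\label{slope gap}
2\pi n\,\rk\cF\,\big(\mu_\alpha(E)-\mu_\alpha(\cF)\big)=\int_U|\delbar p_h|^2_{h,T}\,T^n.
\end{equation}
So $\mu_\alpha(\cF)\le\mu_\alpha(E)$. If equality holds, then $p_h$ is holomorphic off a subset of $\Amp(\alpha)$ of codimension at least $2$. By Hartogs' theorem, it extends to a holomorphic projection of $E|_{\Amp(\alpha)}$ onto $\cF|_{\Amp(\alpha)}$.

Choose a longest chain $0=\cF_0\subsetneq\cF_1\subsetneq\dots\subsetneq\cF_k=E$ of saturated subsheaves with $\mu_\alpha(\cF_j)=\mu_\alpha(E)$ for $j\ge1$. The quotients $\cF_j/\cF_{j-1}$ are torsion free of slope $\mu_\alpha(E)$. They are also stable. Indeed, suppose that a subsheaf of intermediate rank had slope at least $\mu_\alpha(E)$. Since $\alpha$ is nef, so would the saturation of its preimage in $\cF_j$. That saturation would then have slope exactly $\mu_\alpha(E)$ and would lengthen the chain. Finally, the projections above split the chain over $\Amp(\alpha)$, so $E\simeq\bigoplus\cF_j/\cF_{j-1}$ there.
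\end{proof}

\begin{proof}[Proof of the uniqueness]
Let $h$ and $h'=hG$ be $T$-adapted HYM metrics. By Lemma \ref{moderate}, they have the same HYM constant, and $0\le\log\det(1+G)\le C|\psi|$. For the pair $(h,h')$, formula (\ref{logdet}) reads
\[
\Delta_T\log\det(1+G)=|B|^2.
\]
Lemma \ref{stokes} gives $B=0$. So the two Chern connections coincide, and the hermitian endomorphism $G$ is parallel. Its eigenvalues $c_a$ are constant, and its eigenbundles $V_a$ form the required splitting.

By Corollary \ref{automatic} (1), each $V_a$ extends to a saturated subsheaf of $E$ on $Y$, and hence on $X$ by direct image. By (\ref{slope gap}), this subsheaf has slope $\mu_\alpha(E)$. If $E$ is stable, there is therefore only one eigenbundle.
\end{proof}

\begin{rema}
The exponent $l$ in Definition \ref{def metric} has to depend on the bundle. Suppose that $X=Y$ and $D\neq\emptyset$. On $\mathcal{O}(kD)$, the flat metric in which $s_D^k$ has length one is $T$-adapted, and $\Psi$ is comparable to $|s_D|^{-k}$. By uniqueness, the bound with $l=1$ stated in \cite[\S3.2]{Jin26a} cannot hold for all bundles. That bound is not part of Theorem \ref{main}.
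\end{rema}

\end{document}
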